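\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\nm}[1]{\Vert #1\Vert}

\title{A short proof of the vanishing conductivity limit\\
for the 1D compressible Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonin-Joubert recently proved that periodic one-dimensional flows of a viscous
ideal gas converge to the non-conducting flow when the heat conductivity
$\kappa$ tends to zero. The initial velocity is in $H^1$, and the initial
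density and temperature are only bounded above and away from zero. We give a
short proof of this theorem, together with the existence, uniqueness and uniform
bounds on which it rests. The bounds come from one energy inequality, in which
$\kappa$ acts only through $\kappa/\rho$. The limit comes from a direct $L^2$
comparison of the two flows in mass coordinates, and holds in stronger norms than
in the original statement.
\end{abstract}

\section*{Introduction}

On the torus $\T=\R/\mathbb{Z}$, the density $\rho>0$, velocity $u$ and
temperature $\theta>0$ of a viscous ideal gas obey
\begin{equation}\tag{$NS_\kappa$}
\left\{\begin{aligned}
\partial_t\rho+\partial_x(\rho u)&=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)&=\partial_x\sigma,\\
\partial_t(\rho E)+\partial_x(\rho uE)&=\partial_x(\sigma u+q).
\end{aligned}\right.
\end{equation}
These are the balance laws of mass, momentum and energy. The specific total
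energy, the Cauchy stress and the opposite of the heat flux are
\[
E=\frac{u^2}{2}+c_v\theta,\qquad \sigma=\mu\partial_xu-R\rho\theta,\qquad
q=\kappa\partial_x\theta .
\]
The viscosity $\mu$, the specific heat $c_v$ and the gas constant $R$ are fixed
positive numbers. The conductivity $\kappa\geq0$ is a constant that will tend
to zero.

For $\kappa>0$, the large data theory starts with the global strong solutions of
Kazhikhov and Shelukhin \cite{KS,AKM}. Discontinuous data were treated by Serre
\cite{Se}, Amosov and Zlotnik \cite{AZ}, Hoff \cite{Ho}, and Chen, Hoff and
Trivisa \cite{CHT}; see \cite{ZA,Zl} for uniqueness and continuous dependence.
Li \cite{Li19} allowed vacuum by estimating the stress. These works keep
$\kappa$ fixed, and the classical lower bound on the density degenerates as
$\kappa\to0$.

For $\kappa=0$, global strong solutions are due to Li \cite{Li20}, and solutions
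with discontinuous density and temperature to Bresch, Burtea, Gonin-Joubert and
Lagouti\`ere \cite{BBGL}. The two theories were connected by Gonin-Joubert
\cite{GJ}, in the following class.

\begin{definition}\label{def:hoff}
Let $w(t)=\min(1,t)$. A global weak solution of $(NS_\kappa)$ is an
\emph{``\`a la Hoff'' solution} if, for each $T>0$, there is $C_1>0$ such that
$C_1^{-1}\leq\rho,\theta\leq C_1$ a.e.\ on $(0,T)\times\T$ and
\begin{gather*}
\sup_{[0,T]}\big(\nm{\sigma}_2^2+\nm{\partial_xu}_2^2+\nm{u}_\infty^2\big)
+\int_0^T\big(\nm{\sigma}_\infty^2+\nm{\partial_xu}_\infty^2\big)\leq C_1,\\
\int_0^T\big(\kappa\nm{\partial_x\theta}_2^2+\nm{\partial_x\sigma}_2^2
+\nm{\partial_tu}_2^2\big)\leq C_1,\\
\sup_{[0,T]}w\big(\nm{\partial_x\sigma}_2^2+\kappa\nm{\partial_x\theta}_2^2\big)
+\int_0^Tw\big(\nm{\partial_t\sigma}_2^2+\nm{\partial_xq}_2^2\big)\leq C_1 .
\end{gather*}
Here $\nm{\cdot}_p$ is the norm of $L^p(\T)$, and the terms containing $\kappa$
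or $q$ are absent when $\kappa=0$.
\end{definition}

The initial data are assumed to satisfy, for some $C_0>0$,
\begin{equation}\label{eq:data}
C_0^{-1}\leq\rho_0,\theta_0\leq C_0\quad\text{a.e.},\qquad
\nm{u_0}_{H^1}\leq C_0 .
\end{equation}
We prove the two main results of \cite{GJ}. The first one is
\cite[Theorem 2]{GJ}.

\begin{theorem}\label{thm:bounds}
Let $\overline\kappa>0$ and assume \eqref{eq:data}. For every
$\kappa\in[0,\overline\kappa]$, the system $(NS_\kappa)$ has exactly one
``\`a la Hoff'' solution $(\rho^\kappa,u^\kappa,\theta^\kappa)$ with data
$(\rho_0,u_0,\theta_0)$. The constant $C_1$ can be taken to depend only on
$C_0,\mu,c_v,R,\overline\kappa$ and $T$.
\end{theorem}

The second one is the vanishing conductivity limit. It contains
\cite[Theorem 4]{GJ}, where $\rho^\kappa,\theta^\kappa$ converge in
$L^2((0,T)\times\T)$ and $u^\kappa$ converges weakly in $L^2(0,T;H^1)$.

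\begin{theorem}\label{thm:main}
Assume \eqref{eq:data} and let $T>0$. As $\kappa\to0$,
\[
(\rho^\kappa,u^\kappa,\theta^\kappa)\to(\rho^0,u^0,\theta^0)
\ \text{ in }L^\infty(0,T;L^2(\T))^3,\qquad
u^\kappa\to u^0\ \text{ strongly in }L^2(0,T;H^1(\T)).
\]
\end{theorem}

In \cite{GJ} the limit is first obtained for well-prepared data, by convexity
arguments for a power of the pressure and for $\rho\ln\rho$. General data are
then mollified at scales depending on $\kappa$, weighted $H^1$ and
$W^{1,\infty}$ bounds are propagated, and a H\"older stability estimate removes
the mollification. None of these steps is needed here. We subtract the equations
for $\kappa$ and for $0$ in mass coordinates. The only term that Gr\"onwall's
lemma does not absorb is $\int q_y^\kappa(\theta^\kappa-\theta^0)$, where
$\theta^0$ may be discontinuous. We replace $\theta^0$ by a smooth function
\emph{in this term only}, and integrate the error by parts \emph{in time}, since
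$\theta^0$ is regular along particle paths. The same difference inequality gives
uniqueness. For the uniform bounds, the two stress estimates and the nonlinear
Gr\"onwall lemma of \cite{GJ} are replaced by one linear estimate, valid whenever
$\kappa/\rho$ is bounded, and a continuity argument.

Several ideas are borrowed. Propositions \ref{prop:lower} and \ref{prop:KS}
follow Kazhikhov and Shelukhin \cite{KS,AKM}. Energy estimates on the stress and
time weights come from Hoff \cite{Ho} and Li \cite{Li19,Li20}. The separation of
small and large conductivities, with conduction treated as a perturbation in the
first case, is due to \cite{GJ}. Difference estimates in Lagrangian variables
appear in \cite{ZA,GJ}. All these arguments are written out below. The one
result on the system that we quote is the classical existence of smooth
solutions for fixed $\kappa>0$, stated in Section \ref{sec:classical}.

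Section \ref{sec:apriori} contains the uniform bounds, Section \ref{sec:compact}
the construction of solutions, and Section \ref{sec:stab} uniqueness and the
limit.

\begin{notation}
We fix $T>0$ and set $Q=(0,T)\times\T$. An integral without bounds is taken over
$\T$. The positive constants $c,C$ depend only on the parameters listed in
Theorem \ref{thm:bounds}, and never on $\kappa$. We often use
\begin{equation}\label{eq:GN}
\nm{h}_\infty^2\leq\nm{h}_2^2+2\nm{h}_2\nm{h'}_2,\qquad h\in H^1(\T).
\end{equation}
\end{notation}

\begin{notation}
Let $M=\int\rho_0\in[C_0^{-1},C_0]$ and $\lambda=\mu/M$. The functions
$(\rho/M,u/\lambda,c_v\theta/\lambda^2)(t/\lambda,x)$ solve the same system with
unit mass, viscosity and specific heat, with gas constant $R/c_v$ and with
conductivity $\kappa/(\mu c_v)$. We therefore assume $M=\mu=c_v=1$ from now on.
\end{notation}

\section{A priori estimates}\label{sec:apriori}

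We first pass to mass coordinates and recall two classical estimates. We then
prove the uniform bound on the stress, and finally the time-weighted bounds.

\subsection{Mass coordinates}

With $v=1/\rho$, and with subscripts for derivatives in time and in the mass
variable $y\in\T$, the system reads
\begin{equation}\label{eq:L}
v_t=u_y,\qquad u_t=\sigma_y,\qquad \theta_t=\sigma u_y+q_y,\qquad
u_y=v\sigma+R\theta,\qquad vq=\kappa\theta_y .
\end{equation}
Let $Y_0(x)=\int_0^x\rho_0$. The new data are
$(1/\rho_0,u_0,\theta_0)\circ Y_0^{-1}$, which we write $(v_0,u_0,\theta_0)$.
They satisfy
\begin{equation}\label{eq:Ldata}
c\leq v_0,\theta_0\leq C,\qquad \nm{u_0}_{H^1}\leq C,\qquad \int v_0=1 .
\end{equation}
The bounds we are looking for are
\begin{gather}
c\leq v,\theta\leq C,\qquad
\sup_{[0,T]}\nm{u}_{H^1}^2
+\int_0^T\big(\nm{\sigma_y}_2^2+\kappa\nm{\theta_y}_2^2\big)\leq C,\label{eq:B1}\\
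\sup_{[0,T]}t\big(\nm{\sigma_y}_2^2+\kappa\nm{\theta_y}_2^2\big)
+\int_0^Tt\big(\nm{\sigma_t}_2^2+\nm{q_y}_2^2\big)\leq C.\label{eq:B2}
\end{gather}
Set $f=\sigma u_y$. By \eqref{eq:GN} and \eqref{eq:L}, the bounds \eqref{eq:B1}
imply
\begin{equation}\label{eq:B3}
\sup_{[0,T]}\big(\nm{u}_\infty^2+\nm{\sigma}_2^2\big)
+\int_0^T\big(\nm{\sigma}_\infty^2+\nm{u_y}_\infty^2+\nm{u_t}_2^2
+\nm{f}_2^2+\nm{q}_2^2\big)\leq C .
\end{equation}
The following equivalence is standard, see \cite{Wa}.

\begin{lemma}\label{lem:change}
The ``\`a la Hoff'' solutions of $(NS_\kappa)$ correspond one-to-one to the weak
solutions of \eqref{eq:L} that satisfy \eqref{eq:B1}--\eqref{eq:B2} for every
$T$, with some constants. The correspondence is the change of variable
$y=Y(t,x)$, where $Y(t,\cdot)$ is the inverse of
\begin{equation}\label{eq:X}
X(t,y)=Y_0^{-1}(y)+\int_0^tu(s,y)\,ds .
\end{equation}
The two sets of bounds control each other, uniformly for
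$\kappa\leq\overline\kappa$.
\end{lemma}

\begin{proof}
For a solution of \eqref{eq:L}, we have $X_t=u$ and $X_y=v$. For a solution of
$(NS_\kappa)$, the mass equation provides a Lipschitz function $Y$ with
$\partial_xY=\rho$, $\partial_tY=-\rho u$ and $Y(0,\cdot)=Y_0$, whose inverse
satisfies the same two relations. In both cases $(t,x)\mapsto(t,Y(t,x))$ is a
bi-Lipschitz bijection of $[0,T]\times\T$. Under it, $dy=\rho\,dx$,
$\partial_y=v\partial_x$, and the Lagrangian time derivative is
$\partial_t+u\partial_x$. Hence, for Lipschitz test functions $\psi$,
\[
\iint\big(\rho F(\partial_t\psi+u\partial_x\psi)-G\partial_x\psi\big)\,dx\,dt
=\iint(F\psi_t-G\psi_y)\,dy\,dt,
\]
and the initial terms agree as well. The choices $(F,G)=(1,0)$, $(v,u)$,
$(u,\sigma)$, $(E,\sigma u+q)$ identify the weak formulations. The equations for
$E$ and $\theta$ differ by $(u^2/2)_t=u\sigma_y$, which holds because
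$u\in H^1(Q)$. The bounds are transferred by the chain rule and \eqref{eq:B3},
the weights $t$ and $w$ being comparable on $[0,T]$.
\end{proof}

\subsection{Classical estimates}\label{sec:classical}

We use the theorem of Kazhikhov and Shelukhin \cite{KS},
\cite[Chapter 2]{AKM} in the following form.
\begin{quote}
\emph{If $\kappa>0$ and $v_0>0$, $u_0$, $\theta_0>0$ are smooth on $\T$, then
\eqref{eq:L} has a global smooth solution with these data, and $v,\theta>0$.}
\end{quote}
These references are written for an interval. On the torus the proof is the
same, without boundary terms, and \cite{GJ} also starts from periodic strong
solutions. In fact only the local part of the theorem is needed, see Remark
\ref{rem:local}.

Until the end of Section \ref{sec:apriori}, $0<\kappa\leq\overline\kappa$ and
$(v,u,\theta)$ is such a smooth solution, with data satisfying \eqref{eq:Ldata}.
Volume and energy are conserved:
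\begin{equation}\label{eq:cons}
\int v=1,\qquad \int\Big(\theta+\frac{u^2}2\Big)=\cE\leq C .
\end{equation}

\begin{prop}\label{prop:lower}
On $Q$ we have $v\geq c$, $\theta\geq c$ and
$\nm{v(t)}_\infty\leq C+C\int_0^t\nm{\theta}_\infty$.
\end{prop}

\begin{proof}
Let $\phi(t,y)=\int_0^t\sigma(s,y)\,ds$. Then $\phi_y=u-u_0$, and
\[
\frac{d}{dt}\int v\phi=\int(u_y\phi+v\sigma)=-\int u(u-u_0)-R\int\theta
\]
is bounded by \eqref{eq:cons}. Since $v\,dy$ is a probability measure,
$|\phi|\leq|\int v\phi|+\nm{\phi_y}_1\leq C$. Both claims on $v$ now follow from
$(ve^{-\phi})_t=R\theta e^{-\phi}$. Next,
\[
\theta_t-q_y=\frac{u_y(u_y-R\theta)}{v}\geq-\frac{R^2\theta^2}{4v}\geq-C\theta^2 .
\]
At a spatial minimum of $\theta$ we have $q_y\geq0$. Thus
$(1/\min\theta)'\leq C$ a.e., and $\theta\geq c$.
\end{proof}

The entropy gives an upper bound on $v$ that is useful away from $\kappa=0$.

\begin{prop}\label{prop:KS}
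On $Q$ we have $v\leq Ce^{C/\kappa}$.
\end{prop}

\begin{proof}
Let $D=\int\theta_y^2/(v\theta^2)$. Then
\[
\frac{d}{dt}\int(\ln\theta+R\ln v)=\int\frac{u_y^2}{v\theta}+\kappa D,\qquad
\int(\ln\theta+R\ln v)\leq\cE+R,
\]
so $\int_0^TD\leq C/\kappa$. As $\min\theta\leq\cE$, the Cauchy--Schwarz
inequality gives
\[
\nm{\theta}_\infty^{1/2}\leq\cE^{1/2}+\int\frac{|\theta_y|}{\sqrt\theta}
\leq\cE^{1/2}+\big(\cE D\nm{v}_\infty\big)^{1/2}.
\]
By Proposition \ref{prop:lower},
$\nm{v(t)}_\infty\leq C+C\int_0^tD\nm{v}_\infty$. Gr\"onwall's lemma concludes.
\end{proof}

\subsection{Bounds on \texorpdfstring{$\sigma$}{sigma} for all conductivities}

The main estimate says that the product $\kappa v$ controls everything else.

\begin{prop}\label{prop:key}
For each $K>0$ there is $\Gamma(K)$, depending only on $K$ and on the parameters
of Theorem \ref{thm:bounds}, with the following property. If $\tau\leq T$ and
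$\kappa v\leq K$ on $[0,\tau]\times\T$, then
\[
\sup_{[0,\tau]}\big(\nm{v}_\infty+\nm{\theta}_\infty+\nm{\sigma}_2^2\big)
+\int_0^\tau\nm{\sigma_y}_2^2\leq\Gamma(K).
\]
\end{prop}

\begin{proof}
Differentiating $v\sigma=u_y-R\theta$ in time gives
\begin{equation}\label{eq:sigma}
(v\sigma)_t=\sigma_{yy}-R\theta_t=\sigma_{yy}-R\sigma u_y-Rq_y .
\end{equation}
Multiply by $\sigma$, use $\sigma(v\sigma)_t=\frac12(v\sigma^2)_t+\frac12\sigma^2u_y$,
and integrate by parts:
\[
\frac12\frac{d}{dt}\int v\sigma^2+\nm{\sigma_y}_2^2
=\int\big((2R+1)u\sigma+Rq\big)\sigma_y .
\]
Since $\nm{u}_2\leq C$ and $v\geq c$, there is a constant $C_*$ such that
\begin{equation}\label{eq:E1}
\frac{d}{dt}\int v\sigma^2+\nm{\sigma_y}_2^2
\leq C\nm{\sigma}_\infty^2+C_*\int vq^2 .
\end{equation}
To absorb the last term, multiply the temperature equation by $\theta$:
\begin{equation}\label{eq:theta}
\frac12\frac{d}{dt}\int\theta^2+\kappa\int\frac{\theta_y^2}{v}
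=\int\theta\,(v\sigma^2+R\theta\sigma).
\end{equation}
Multiply this identity by $\kappa$. The dissipation becomes $\int vq^2$, and the
right-hand side is at most
$\cE K\nm{\sigma}_\infty^2+R\cE\nm{\sigma}_\infty\kappa\nm{\theta}_\infty$.
Moreover, by \eqref{eq:cons},
\[
\kappa\nm{\theta}_\infty\leq\kappa\cE+\int v|q|\leq C+\Big(\int vq^2\Big)^{1/2}.
\]
Young's inequality therefore yields
\begin{equation}\label{eq:E2}
\kappa\frac{d}{dt}\int\theta^2+\int vq^2
\leq C(1+K)\big(1+\nm{\sigma}_\infty^2\big).
\end{equation}
Let $A=\int(v\sigma^2+C_*\kappa\theta^2)$, so that $A(0)\leq C$ and
$\nm{\sigma}_2^2\leq CA$. From \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:GN},
\[
A'+\nm{\sigma_y}_2^2\leq C(1+K)\big(1+\nm{\sigma}_\infty^2\big)
\leq\tfrac12\nm{\sigma_y}_2^2+C(1+K)^2(1+A).
\]
This linear inequality bounds $\sup A$ and $\int_0^\tau\nm{\sigma_y}_2^2$, hence
also $\int_0^\tau\nm{\sigma}_\infty^2$. Finally,
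\begin{equation}\label{eq:linear}
v_t=v\sigma+R\theta,\qquad \theta_t-q_y=v\sigma^2+R\theta\sigma,
\end{equation}
and $q_y\leq0$ at a spatial maximum of $\theta$. So
$H=\nm{v}_\infty+\nm{\theta}_\infty$ satisfies
$H'\leq C(1+\nm{\sigma}_\infty^2)H$ a.e., and is bounded as well.
\end{proof}

\begin{remark}
The maximum principle for $\theta$ involves $\nm{v}_\infty$, which is why $v$ and
$\theta$ are estimated together. At the corresponding step of
\cite[Proposition 8]{GJ}, the upper bound on $\rho$ is used where a lower bound
seems to be required. The joint estimate settles this point.
\end{remark}

\begin{prop}\label{prop:B1}
The bounds \eqref{eq:B1} hold.
\end{prop}

\begin{proof}
We may assume that $\Gamma(1)$ exceeds the upper bound on $v_0$ in
\eqref{eq:Ldata}. Let $\kappa_0=1/(2\Gamma(1))$. If $\kappa\leq\kappa_0$, then
$\kappa v\leq1/2$ at $t=0$, and Proposition \ref{prop:key} improves
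$\kappa v\leq1$ to $\kappa v\leq1/2$ on any interval $[0,\tau]$. By continuity,
$\kappa v\leq1/2$ on $Q$. If $\kappa>\kappa_0$, Proposition \ref{prop:KS} gives
$\kappa v\leq C\overline\kappa e^{C/\kappa_0}$.

In both cases Proposition \ref{prop:key} applies on $[0,T]$, with $K$ independent
of $\kappa$. The lower bounds are in Proposition \ref{prop:lower}, the bound on
$u$ follows from \eqref{eq:cons} and $u_y=v\sigma+R\theta$, and the bound on
$\theta_y$ follows by integrating \eqref{eq:theta} in time.
\end{proof}

\subsection{Time-weighted estimates}

\begin{prop}\label{prop:B2}
The bounds \eqref{eq:B2} hold.
\end{prop}

\begin{proof}
Let $B=\kappa\int\theta_y^2/v$. Multiplying $\theta_t=f+q_y$ by $\theta_t$ gives
\[
\nm{\theta_t}_2^2+\frac12B'=\int f\theta_t-\frac\kappa2\int\frac{u_y\theta_y^2}{v^2}.
\]
By \eqref{eq:sigma}, $v\sigma_t=\sigma_{yy}-f-R\theta_t$, which we multiply by
$\sigma_t$. With Young's inequality we obtain
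\begin{equation}\label{eq:second}
B'+\nm{\theta_t}_2^2\leq\nm{f}_2^2+C\nm{u_y}_\infty B,\qquad
\frac{d}{dt}\nm{\sigma_y}_2^2+\int v\sigma_t^2
\leq C\big(\nm{f}_2^2+\nm{\theta_t}_2^2\big).
\end{equation}
Multiply both inequalities by $t$. This produces the extra terms $B$ and
$\nm{\sigma_y}_2^2$, whose time integrals are bounded by \eqref{eq:B1}. Using
\eqref{eq:B3}, apply Gr\"onwall's lemma to the first inequality and then
integrate the second. Since $q_y=\theta_t-f$, this proves \eqref{eq:B2}.
\end{proof}

\begin{remark}\label{rem:local}
The estimates above hold on any interval of existence of a smooth solution. For
fixed $\kappa>0$ and smooth data, the first inequality in \eqref{eq:second},
without weight, bounds $\nm{\theta_y}_2$. Differentiating
$v_t=v\sigma+R\theta$ in $y$ then bounds $\nm{v_y}_2$. So the solution stays
bounded in $H^1$, with $v,\theta\geq c$, which is what the local theory requires
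to continue it.
\end{remark}

\section{Compactness and existence}\label{sec:compact}

Each nonlinear term of \eqref{eq:L} is the product of a factor that is regular in
$t$ and a factor that is regular in $y$. Such products pass to weak limits, as in
\cite[Lemma 5.1]{Lions}. Thus no strong compactness of $v$ or $\theta$ in $L^2$
is needed, even for $\kappa=0$.

\begin{prop}\label{prop:exist}
For every $\kappa\in[0,\overline\kappa]$ and all data satisfying
\eqref{eq:Ldata}, the system \eqref{eq:L} has a global weak solution satisfying
\eqref{eq:B1}--\eqref{eq:B2} for every $T$.
\end{prop}

\begin{proof}
Mollify the data in $y$, which preserves \eqref{eq:Ldata}. Choose
$\kappa_n\in(0,\overline\kappa]$ tending to $\kappa$, and let
$(v^n,u^n,\theta^n)$ be the corresponding smooth solutions. They satisfy
\eqref{eq:B1}--\eqref{eq:B3} uniformly in $n$.

The sequences $v^n,u^n,u^n_y,\theta^n$ are bounded in $L^\infty(0,T;L^2)$, and by
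\eqref{eq:L} their time derivatives are bounded in $L^2(0,T;H^{-1})$. By the
Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of them converges
in $C([0,T];H^{-1})$ for every $T$. In particular the limit has the prescribed
data. We may also assume that $\sigma^n$ and $q^n$ converge weakly in $L^2(Q)$
and in $L^2(\tau,T;H^1)$, for all $0<\tau<T$.

By the duality between $H^{-1}$ and $H^1$, the products $v^n\sigma^n$,
$u^n_y\sigma^n$ and $v^nq^n$ converge in $\mathcal D'(Q)$ to the products of the
limits. Hence the limit solves \eqref{eq:L}, with $q=0$ if $\kappa=0$. The bounds
persist by weak lower semicontinuity.
\end{proof}

\section{Stability and conclusions}\label{sec:stab}

We prove one inequality for the difference of two solutions. Theorem
\ref{thm:bounds} follows by taking equal conductivities, and Theorem
\ref{thm:main} by taking one of them equal to zero.

\subsection{The difference of two solutions}

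Let $(v_i,u_i,\theta_i)$, $i=1,2$, be weak solutions of \eqref{eq:L} with the
same data and with conductivities $\kappa_i\in[0,\overline\kappa]$. Assume that
they satisfy \eqref{eq:B1}--\eqref{eq:B2}; in this subsection and the next, $c$
and $C$ may depend on the constants in these bounds. Write $\delta h=h_1-h_2$ and
\[
b=1+\nm{\sigma_1}_\infty+\nm{\sigma_2}_\infty,\qquad\text{so that}\qquad
\int_0^Tb^2\leq C .
\]
The functions $v_i,u_i$ belong to $H^1(0,T;L^2)$. So does $\theta_i$ if
$\kappa_i=0$, because then $\partial_t\theta_i=f_i$. If $\kappa_i>0$, then
$\theta_i\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$, and
$\theta_i\in H^1(\tau,T;L^2)$ for every $\tau>0$ by \eqref{eq:B2}. Therefore
\[
Z(t)=\nm{\delta v}_2^2+\nm{\delta u}_2^2+\nm{\delta\theta}_2^2
+c_*\int_0^t\nm{\delta u_y}_2^2,\qquad c_*=\frac1{\sup_Qv_1},
\]
is continuous on $[0,T]$, locally absolutely continuous on $(0,T]$, and $Z(0)=0$.

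\begin{prop}\label{prop:diff}
For almost every $t\in(0,T)$,
\begin{equation}\label{eq:diff}
Z'\leq Cb^2Z+2\int\delta q_y\,\delta\theta .
\end{equation}
\end{prop}

\begin{proof}
The three evolution equations give
\[
\frac12Z'=\frac{c_*}2\nm{\delta u_y}_2^2+\int\big(\delta v\,\delta u_y
-\delta\sigma\,\delta u_y+\delta f\,\delta\theta+\delta q_y\,\delta\theta\big).
\]
We have $|u_{2,y}|\leq Cb$ and
\[
v_1\delta\sigma=\delta u_y-R\,\delta\theta-\sigma_2\,\delta v,\qquad
\delta f=\sigma_1\delta u_y+u_{2,y}\,\delta\sigma .
\]
So the first three terms under the integral contribute at most
\[
-c_*\nm{\delta u_y}_2^2+Cb\sqrt Z\,\nm{\delta u_y}_2+Cb^2Z,
\]
and Young's inequality gives \eqref{eq:diff}.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Existence and the uniform bounds follow from Proposition \ref{prop:exist} and
Lemma \ref{lem:change}. For uniqueness, take $\kappa_1=\kappa_2=\kappa$ above. If
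$\kappa=0$, then $\delta q=0$, and \eqref{eq:diff} gives $Z=0$. If $\kappa>0$,
then $\kappa\,\delta\theta_y=v_1\delta q+q_2\delta v$, and
$\nm{\delta v(t)}_2^2\leq t\int_0^t\nm{\delta u_y}_2^2\leq CtZ(t)$. Hence
\[
\int\delta q_y\,\delta\theta
=-\frac1\kappa\int\delta q\,(v_1\delta q+q_2\delta v)
\leq\frac C\kappa\nm{q_2}_\infty^2\nm{\delta v}_2^2
\leq\frac C\kappa\,t\nm{q_2}_\infty^2Z .
\]
The function $t\nm{q_2}_\infty^2$ is integrable on $(0,T)$ by \eqref{eq:GN},
\eqref{eq:B2} and \eqref{eq:B3}. Gr\"onwall's lemma again gives $Z=0$.
\end{proof}

\subsection{Proof of the main result}

Now let the first solution be the one with conductivity
$\kappa\in(0,\overline\kappa]$, and the second the one with conductivity $0$.
Their bounds do not depend on $\kappa$. We work in mass coordinates and drop the
index of the first solution.

\begin{prop}\label{prop:limit}
For every $g\in H^1(Q)$,
\begin{equation}\label{eq:limit}
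\sup_{[0,T]}Z\leq C\kappa\nm{g_y}_{L^2(Q)}^2+C\nm{g-\theta^0}_{H^1(0,T;L^2)} .
\end{equation}
Consequently $\sup_{[0,T]}Z\to0$ as $\kappa\to0$.
\end{prop}

\begin{proof}
Here $\delta q=q$. Let $h=g-\theta^0$, so that $\delta\theta=(\theta-g)+h$.
Integrating by parts in space,
\[
\int q_y(\theta-g)=-\kappa\int\frac{\theta_y(\theta_y-g_y)}{v}
\leq C\kappa\nm{g_y}_2^2 .
\]
For the remainder, use $q_y=\theta_t-f$ and integrate by parts in time. For
$0<\tau<t\leq T$,
\[
\int_\tau^t\!\!\int q_yh
=\Big[\int\theta h\Big]_\tau^t-\int_\tau^t\!\!\int(\theta h_t+fh)
\leq C\nm{h}_{H^1(0,T;L^2)},
\]
because $\theta$ is bounded and $f$ is bounded in $L^2(Q)$. Integrate
\eqref{eq:diff} over $(\tau,t)$, let $\tau\to0$ and apply Gr\"onwall's lemma.
This proves \eqref{eq:limit}.

The mollifications of $\theta^0$ in $y$ belong to $H^1(Q)$ and converge to
$\theta^0$ in $H^1(0,T;L^2)$. Take one of them as $g$, let $\kappa\to0$, and then
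let the mollification scale tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to return to Eulerian coordinates. By \eqref{eq:X} and Proposition
\ref{prop:limit},
\[
|X^\kappa-X^0|\leq\int_0^T\nm{\delta u}_\infty
\leq C\nm{\delta u}_{L^2(0,T;H^1)}\longrightarrow0 .
\]
The inverses $Y^\kappa$ are uniformly Lipschitz, so $Y^\kappa\to Y^0$ uniformly.

Let $F^\kappa$ be $1/v^\kappa$, $u^\kappa$ or $\theta^\kappa$, and let
$\nm{\cdot}$ be the norm of $L^\infty(0,T;L^2)$. Proposition \ref{prop:limit}
gives $\nm{F^\kappa-F^0}\to0$. The Eulerian version of $F^\kappa$ is
$F^\kappa\circ Y^\kappa$, the composition being in the space variable. Since
$dx=v^\kappa dy$, for every continuous function $G$ on $[0,T]\times\T$ we have
\[
\nm{F^\kappa\circ Y^\kappa-F^0\circ Y^0}
\leq C\nm{F^\kappa-F^0}+C\nm{F^0-G}+\nm{G\circ Y^\kappa-G\circ Y^0}.
\]
The first and last terms tend to zero. The middle one can be made arbitrarily
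small, because $F^0\in C([0,T];L^2)$. This proves the first convergence.

Finally, $\partial_xu^\kappa$ is the Eulerian version of $u^\kappa_y/v^\kappa$,
and
\[
\nm{u^\kappa_y/v^\kappa-u^0_y/v^0}_2
\leq C\nm{\delta u_y}_2+Cb\nm{\delta v}_2\longrightarrow0\quad\text{in }L^2(0,T).
\]
The same argument, with the norm of $L^2(Q)$, shows that
$\partial_xu^\kappa\to\partial_xu^0$ in $L^2(Q)$.
\end{proof}

\begin{remark}
If in addition $\rho_0,\theta_0\in H^1(\T)$, the proof gives a rate. For
$\kappa=0$, \eqref{eq:linear} is a linear ordinary differential system for
$U=(v^0,\theta^0)$. Its difference quotients $U^\varepsilon$ in $y$ satisfy
$\frac{d}{dt}\nm{U^\varepsilon}_2\leq Cb^2\nm{U^\varepsilon}_2+Cb\nm{\sigma^0_y}_2$,
so $\theta^0\in L^\infty(0,T;H^1)$. We may then take $g=\theta^0$ in
\eqref{eq:limit}. In mass coordinates, the error is thus $O(\sqrt\kappa)$ in
$L^\infty(0,T;L^2)$.
\end{remark}

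\end{document}
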